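\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Ab}{\mathbb{A}}
\newcommand{\Fb}{\mathbb{F}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\mot}{\mathrm{mot}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\hook}{\hookrightarrow}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}

\title{Motivic Steenrod problem via Veronese embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
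Annala and Shin proved that the Chow ring of a singular scheme, defined through motivic cohomology, need not be generated by pushforwards of fundamental classes along projective derived-lci morphisms, even after inverting the characteristic. We give a short proof that uses neither cobordism nor cohomology operations. The counterexample is a union of three products of projective spaces, and the obstruction is the congruence $1-(1-u)^l\equiv u^l \pmod l$ in the Grothendieck ring of $\Pb^l$. The argument is the same for every field and every prime $l$, including the characteristic.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Steenrod asked whether all homology classes of a space come from closed oriented manifolds, and Thom found integral classes that do not \cite{Thom}. Annala and Shin \cite{AS} posed an algebraic version of the problem for the motivic cohomology of Elmanto--Morrow \cite{EM}. By a \emph{Gysin class} of codimension $n$ on a $k$-scheme $X$, we mean a class
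\[
f_!(1_V)\in \CH^n(X):=H^{2n,n}_\mot(X;\Zb),
\]
where $f\colon V\to X$ is projective and derived-lci of relative dimension $-n$.

\begin{quest}[Motivic Steenrod problem]
Given a ring $R$, do the Gysin classes span the $R$-module $H^{2n,n}_\mot(X;R)$ for every $n$?
\end{quest}

When they do, $H^{*,*}_\mot(X;R)$ is said to have the \emph{Steenrod property}. The main theorem of \cite{AS} states that over any field of characteristic exponent $e$, this property fails with $R=\Zb[e^{-1}]$ for some scheme of finite type. It is the case $l\nmid e$, $R=\Zb[e^{-1}]$ of the following result.

\begin{thm}[Main theorem]\label{thm:main}
Let $k$ be a field and let $l$ be any prime. There is a reduced projective $k$-scheme $X$ such that $H^{*,*}_\mot(X;R)$ fails to have the Steenrod property for every ring $R$ in which $l$ is not invertible.
\end{thm}

The choice $R=\Zb_{(l)}$ gives the $l$-local refinement proved in \cite{AS}. The class found there is $l$-torsion and lives on an affine scheme. A pullback of our class has these two features as well (Theorem~\ref{thm:torsion}).

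\subsection{Relation to earlier work}

The proof in \cite{AS} lifts Gysin classes to cdh-local algebraic cobordism, and obstructs such lifts with a motivic Milnor operation. It uses Voevodsky's computation of the Steenrod operations on $\mathrm{B}\mu_l$, a suspension construction based on cdh-descent, and the comparison of motivic cohomology with its cdh-sheafification. Annala and Elmanto \cite{AE} treated the prime $l=\operatorname{char}(k)$ by a similar strategy, after constructing the required operations. We use none of these ingredients. Once the Gysin classes are defined, all we need about the motivic cohomology of singular schemes is Zariski descent, products, and first Chern classes.

Several of the ideas below are classical. Obstructing cycle classes by $K$-theory goes back to Atiyah--Hirzebruch \cite{AH}. Bloch and Srinivas glued smooth varieties to obtain Hodge classes that are not Chern classes; see \cite{ACK} for an account. Lemma~\ref{lem:divisible} adapts the Lusternik--Schnirelmann argument for the vanishing of cup products. Proposition~\ref{prop:leading} is a leading-term form of virtual Riemann--Roch (compare \cite{FG}). We claim no novelty for it, but we prove it in full for the Gysin classes at hand.

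\subsection{Structure of the argument}

Let $Y\subset\Pb^N$ be the $l$th Veronese embedding of $\Pb^l$. We join $X_0=\Pb^N\times Y$ to $X_1=Y\times\Pb^N$ by a cylinder on $Y\times Y$, and measure a codimension two class on the resulting scheme $X$ by its degree on a surface $\Pb^1\times\Pb^1\subset X_0$. There are three steps.
\begin{enumerate}
\item On a smooth variety, $f_!(1_V)$ is the leading term of the $K$-theory class $[Rf_*\Oc_V]$ (Section~\ref{sect:background}).
\item The product of the two hyperplane classes on $X$ is divisible by $l$. Dividing it by $l$ gives a class of degree $1$ (Section~\ref{sect:scheme}).
\item Comparing a $K$-theory class on $X$ at the two ends of the cylinder gives a congruence. By (1), it forces the degree of every Gysin class to be divisible by $l$ (Section~\ref{sect:counter}).
\end{enumerate}

\subsection{Conventions}

We fix a field $k$ and a prime $l$. A \emph{smooth variety} is a smooth quasi-projective $k$-scheme, possibly disconnected. Fibre products and zero loci are derived, and $Z_\cl$ is the classical truncation of $Z$. We write $K_0$ for the Grothendieck ring of perfect complexes.

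\section{Background and preliminary results}\label{sect:background}

Here, we recall the definition of Gysin classes and relate them to $K_0$.

\subsection{Motivic cohomology and Gysin classes}

The motivic complexes form a multiplicative family of Zariski sheaves with values in $D(\Zb)$. They have additive first Chern classes and satisfy the projective bundle formula, and on smooth varieties $\CH^*$ is the usual Chow ring \cite[Theorem~1.1]{EM}.

For a derived regular embedding $i\colon Z\hook P$ of codimension $c$, Tang's Gysin map \cite{Tang} gives a class $i_!(1_Z)\in\CH^c(P)$. We use two of its basic properties (see also the statement of Tang's theorem in \cite[\S2.2]{AS}).
\begin{enumerate}
\item \emph{Base change:} the class $i_!(1_Z)$ commutes with pullback along any $P'\to P$.
\item \emph{Euler classes:} if $Z$ is the zero locus of a section of a vector bundle $\Ec$ of rank $c$, then $i_!(1_Z)$ is the top Chern class of $\Ec$.
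\end{enumerate}

By definition, a projective derived-lci map $f\colon V\to X$ factors as a derived regular embedding $i\colon V\hook\Pb^m_X$ followed by the projection $p$, and
\[
f_!(1_V):=p_!\,i_!(1_V),
\]
where $p_!$ takes the coefficient of $c_1(\Oc(1))^m$ in the projective bundle formula. For smooth $X$, the map $p_!$ is the usual pushforward of cycles. We will not need to know that $f_!(1_V)$ is independent of the factorization.

The complex $i_*\Oc_V$ is locally a Koszul complex, so $Rf_*\Oc_V$ is perfect. Both $f_!(1_V)\in\CH^*(X)$ and $[Rf_*\Oc_V]\in K_0(X)$ commute with base change in $X$.

\subsection{Leading terms in $K_0$}\label{subsect:leading}

For a smooth variety $T$, let $F^n\subset K_0(T)$ be the subgroup generated by coherent sheaves supported in codimension at least $n$. The rule $[W]\mapsto[\Oc_W]$ defines a surjection
\[
\varphi\colon \CH^n(T)\to F^n/F^{n+1}.
\]

\begin{defn}
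A class $\alpha\in\CH^n(T)$ is a \emph{leading term} of $\xi\in K_0(T)$ if $\xi\in F^n$ and $\xi\equiv\varphi(\alpha)$ modulo $F^{n+1}$.
\end{defn}

It is classical that this relation is preserved by proper pushforwards and by arbitrary pullbacks between smooth varieties; see \cite[Example~15.1.5]{Fulton} and \cite[Expos\'e~0]{SGA6}.\footnote{For flat pullbacks this is clear. The pullback along a closed embedding is, in both theories, specialization to the normal cone followed by the inverse of the flat pullback to the normal bundle.}

If $\pi\colon\widetilde T\to T$ is a torsor under a vector bundle, then $\pi^*$ is bijective on $K_0$ and on $\CH^*$. As $\varphi$ is surjective, $\pi^*$ also identifies the filtrations. Leading terms can therefore be checked on $\widetilde T$. By Jouanolou's trick \cite[Lemme~1.5]{Jou}, there is such a torsor with $\widetilde T$ affine.

\subsection{Gysin classes as leading terms}

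We first consider embeddings of smooth varieties, using the standard deformation to the normal cone.

\begin{lem}\label{lem:smoothpair}
If $j\colon W\hook M$ is a closed embedding of smooth varieties of codimension $c$, then $j_!(1_W)=[W]$.
\end{lem}
\begin{proof}
Let $D$ be the blowup of $M\times\Ab^1$ along $W\times 0$. By base change, the Gysin class of $W\times\Ab^1\hook D$ vanishes on the open complement. Hence it equals $\sum m_a[W_a\times\Ab^1]$, where the $W_a$ are the components of $W$ and $m_a\in\Zb$. The exceptional divisor $\Pb(\Nc_{W/M}\oplus\Oc)$ meets $W\times\Ab^1$ transversally in a copy of $W$, which is the zero locus of a regular section of the tautological quotient bundle. So $\sum m_a[W_a]$ is the top Chern class of this bundle, which is $[W]$. Pushing forward to $W$ gives $m_a=1$ for all $a$. Now restrict from $D$ to $M\times 1$.
\end{proof}

The general case reduces to this one by perturbing equations. An \emph{\'etale neighbourhood} of a closed subscheme $C$ of an affine scheme $S$ is an affine \'etale map $S'\to S$ that is an isomorphism over $C$. We need two lifting facts \cite[Tags 07M5 and 07M4]{Stacks}.
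\begin{enumerate}
\item[(a)] A vector bundle on $C$ extends to some \'etale neighbourhood.
\item[(b)] If $\overline W\to S$ is finite, then an open and closed subset of the preimage of $C$ extends to an open and closed subset of $\overline W_{S'}$ for some \'etale neighbourhood $S'$.
\end{enumerate}
The next lemma is in the spirit of the study of quasi-smooth schemes in \cite{EHKSY}, and its first step follows \cite[Proposition~2.3.8]{KR}.

\begin{lem}\label{lem:model}
Let $Z\hook P$ be a derived regular embedding of codimension $c$ into a smooth affine variety. Then it is the pullback, along some map $P\to M$, of a closed embedding $W\hook M$ of smooth varieties of codimension $c$.
\end{lem}
\begin{proof}
We first find equations for $Z$. By (a), the conormal bundle of $Z$, restricted to $Z_\cl$, extends to a projective module $E$ of rank $c$ on an \'etale neighbourhood $P'=\Spec(A)$ of $Z_\cl$ in $P$. Write $Z\simeq Z\times_PP'=\Spec(B)$, let $J$ be the fibre of $A\to B$, and let $I\subset A$ be the ideal of $Z_\cl$. The conormal module $\pi_1L_{B/A}$ is $\pi_0J/I\pi_0J$, so the map to it from $E$ lifts to a map $E\to J$. This lift is a section $s$ of $E^\vee$ together with a $P'$-morphism from $Z$ to the zero locus $Z(s)$. We have $s(E)+I^2=I$, so by Nakayama's lemma $s(E)=I$ after shrinking $P'$. Then $Z\to Z(s)$ is an isomorphism on classical truncations and on cotangent complexes over $P'$, and is therefore an equivalence.

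Next, we perturb $s$. Choose generators $s_1,\dots,s_r$ of $E^\vee$, and let
\[
W'=\{s+t_1s_1+\dots+t_rs_r=0\}\subset P'\times\Ab^r.
\]
This is an affine-space bundle of rank $r-c$ over $P'$, so it is smooth. The map $W'\to P\times\Ab^r$ is quasi-finite and affine, and its pullback to $P=P\times0$ is $Z\hook P$.

It remains to make this map a closed embedding. By Zariski's main theorem, $W'$ is open in a scheme $\overline W$ that is finite over $P\times\Ab^r$. The subset $Z_\cl$ of the preimage of $P$ in $\overline W$ is open, and it is closed because it is finite over $P$. By (b), it extends to an open and closed subscheme $W\subset\overline W_M$, where $M$ is an \'etale neighbourhood of $P$ in $P\times\Ab^r$. As $W$ is finite over $M$, the image of $W\setminus W'_M$ and the support of the cokernel of $\Oc_M\to\Oc_W$ are closed in $M$. Neither meets $P$, so we may delete them from $M$. Now $W\to M$ is a closed embedding, and $W$ is an open subscheme of $W'_M$ containing all the points over $P$. Thus $W$ is smooth of codimension $c$, and $W\times_MP\simeq Z$.
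\end{proof}

\begin{prop}\label{prop:leading}
Let $T$ be a smooth variety, and let $f\colon V\to T$ be projective and derived-lci of relative dimension $-n$. Then $f_!(1_V)\in\CH^n(T)$ is a leading term of $[Rf_*\Oc_V]$.
\end{prop}
\begin{proof}
Pushforward along $\Pb^m_T\to T$ preserves leading terms, so we may assume that $f$ is a derived regular embedding. By Jouanolou's trick and base change, we may assume that $T$ is affine. Since pullbacks preserve leading terms, Lemma~\ref{lem:model} reduces the claim to an embedding of smooth varieties, where it is Lemma~\ref{lem:smoothpair}.
\end{proof}

\section{A singular scheme glued along Veronese embeddings}\label{sect:scheme}

Here, we construct the scheme $X$ and a class on it.

\begin{cons}\label{cons:X}
Let $\nu\colon\Pb^l\hook\Pb^N$ be the $l$th Veronese embedding, so that $\nu^*\Oc(1)=\Oc(l)$, and let $Y\cong\Pb^l$ be its image. Define $X\subset\Pb^N\times\Pb^N\times\Pb^1$ to be the reduced union of
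\[
X_0=\Pb^N\times Y\times\{0\},\qquad Y\times Y\times\Pb^1,\qquad X_1=Y\times\Pb^N\times\{1\}.
\]
Let $x,y\in\CH^1(X)$ be the pullbacks of the hyperplane classes of the two factors $\Pb^N$.
\end{cons}

Let $h_1,h_2$ be the hyperplane classes of $X_0\cong\Pb^N\times\Pb^l$. The group $\CH^2(X_0)$ is free on $h_1^2$, $h_1h_2$, $h_2^2$. For $\alpha\in\CH^2(X)$, we define $\deg(\alpha)\in\Zb$ as the coefficient of $h_1h_2$ in $\alpha|_{X_0}$.

\begin{lem}\label{lem:divisible}
There is a class $a\in\CH^2(X)$ with $la=xy$. It satisfies $a|_{X_0}=h_1h_2$, and in particular $\deg(a)=1$.
\end{lem}
\begin{proof}
On $X\setminus X_0$, the first projection factors through $Y$, so $x$ is divisible by $l$ there. Hence the reduction of $x$ modulo $l$ lifts to a class $\tilde x\in H^{2,1}_{X_0}(X;\Zb/l)$ with support in $X_0$. Likewise, $y$ is divisible by $l$ on $X\setminus X_1$, which is an open neighbourhood of $X_0$. By Zariski excision, the product
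\[
\tilde x\cdot y\in H^{4,2}_{X_0}(X;\Zb/l)\cong H^{4,2}_{X_0}(X\setminus X_1;\Zb/l)
\]
is zero. So $xy$ vanishes in $H^{4,2}_\mot(X;\Zb/l)$, which means that $xy=la$ for some $a\in\CH^2(X)$. On $X_0$ we have $x=h_1$ and $y=lh_2$. As $\CH^2(X_0)$ is torsion free, it follows that $a|_{X_0}=h_1h_2$.
\end{proof}

\section{Counterexamples to the motivic Steenrod problem}\label{sect:counter}

In Section~\ref{subsect:projective}, we show that $a$ is not a combination of Gysin classes, which proves Theorem~\ref{thm:main}. In Section~\ref{subsect:torsion}, we derive the torsion variant.

\subsection{Class in $\CH^2$ that is not a combination of Gysin classes}\label{subsect:projective}

Recall that
\[
K_0(\Pb^m\times\Pb^n)=\Zb[u,v]/(u^{m+1},v^{n+1}),
\]
where $u=1-[\Oc(-1,0)]$ and $v=1-[\Oc(0,-1)]$. We have $\varphi(h_1^ih_2^j)=u^iv^j$ and $F^d=(u,v)^d$. Pullback along $\nu$ in the first factor sends $u$ to
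\begin{equation}\label{eq:frobenius}
1-(1-u)^l\equiv u^l\pmod l,
\end{equation}
and the same holds for $v$ in the second factor.

\begin{lem}\label{lem:congruence}
For every $\xi\in K_0(X)$, the coefficient of $uv$ in $\xi|_{X_0}$ is divisible by $l$.
\end{lem}
\begin{proof}
Write $\xi|_{X_0}=G_0(u,v)$ and $\xi|_{X_1}=G_1(u,v)$ with integer polynomials $G_0$ and $G_1$. A class on $Y\times Y\times\Ab^1$ has the same restriction to the fibres over $0$ and $1$. Together with Eq.~\eqref{eq:frobenius}, this gives
\begin{equation}\label{eq:ends}
G_0(u^l,v)=G_1(u,v^l)
\end{equation}
in $K_0(Y\times Y)/l=\Fb_l[u,v]/(u^{l+1},v^{l+1})$. The coefficient of $u^lv$ on the left is the coefficient of $uv$ in $G_0$. On the right, it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f_!(1_V)\in\CH^2(X)$ be a Gysin class, and set $\xi=[Rf_*\Oc_V]\in K_0(X)$. By base change and Proposition~\ref{prop:leading}, the class $f_!(1_V)|_{X_0}$ is a leading term of $\xi|_{X_0}$. Therefore $\deg f_!(1_V)$ is the coefficient of $uv$ in $\xi|_{X_0}$, which is divisible by $l$ by Lemma~\ref{lem:congruence}.

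For any ring $R$, the coefficient of $h_1h_2$ on $X_0$ defines an $R$-linear map $H^{4,2}_\mot(X;R)\to R$ compatible with $\deg$. It sends the span of the Gysin classes into $lR$, and it sends $a$ to $1$ by Lemma~\ref{lem:divisible}. If $l$ is not invertible in $R$, then $a$ lies outside that span.
\end{proof}

\subsection{Torsion class on an affine scheme}\label{subsect:torsion}

To make $a$ torsion, we pull it back to a scheme on which $xy$ vanishes.

\begin{thm}\label{thm:torsion}
There is an affine $k$-scheme $X'$ of finite type and a class $a'\in\CH^2(X')$ of order $l$ that is not a combination of Gysin classes, even with $\Zb_{(l)}$-coefficients.
\end{thm}
\begin{proof}
Let $Q=\Pb^N\times\Pb^N$. Let $Q'$ be an affine Jouanolou torsor over the complement of the zero section in the bundle $\Oc(1,0)\oplus\Oc(0,1)$ on $Q$. Let $X'\subset Q'\times\Ab^1$ be the preimage of $X$, and let $a'$ be the pullback of $a$. Then $X'$ is affine, and $la'=0$ because the Euler class $xy$ vanishes on $Q'$.

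For a smooth variety $T$ over $Q$, write $T'=T\times_QQ'$. By localization and homotopy invariance, $\CH^*(T)\to\CH^*(T')$ is surjective, and $K_0(T')$ is the quotient of $K_0(T)$ by the pullback of $uv\in K_0(Q)$. By Eq.~\eqref{eq:frobenius},
\begin{align*}
K_0(X_0')/l&=\Fb_l[u,v]/(u^{N+1},v^{l+1},uv^l),\\
K_0((Y\times Y)')/l&=\Fb_l[u,v]/(u^{l+1},v^{l+1},u^lv^l).
\end{align*}
The monomial $uv$ survives in the first ring, and $u^lv$ survives in the second. So the proof of Lemma~\ref{lem:congruence} applies unchanged: for $\xi\in K_0(X')$, the coefficient of $uv$ in $\xi|_{X_0'}$ is zero in $\Fb_l$.

Surjectivity on Chow groups shows that $F^3=(u,v)^3$ in $K_0(X_0')$. Hence the coefficient of $uv$ in $\varphi(\alpha|_{X_0'})$ defines a homomorphism $\CH^2(X')\to\Fb_l$, which extends to $\CH^2(X')\otimes\Zb_{(l)}$. It kills all Gysin classes by Proposition~\ref{prop:leading}, and it sends $a'$ to $1$.
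\end{proof}

\section{Discussion}

The two ends of the cylinder carry the classes $h_1h_2$, which agree on $Y\times Y$. Their evident lifts $uv$ to $K$-theory do not agree: modulo $l$, they differ by
\[
u^lv-uv^l.
\]
Up to sign and notation, this is the polynomial that Annala and Shin obtain from a Milnor operation on $\mathrm{B}\mu_l\times\mathrm{B}\mu_l$. The resemblance is to be expected. The substitution in Eq.~\eqref{eq:frobenius} is the Adams operation $\psi^l$, whose relation to Steenrod operations was described by Atiyah \cite{Atiyah}. On projective spaces this substitution is induced by a map of varieties, so no operation has to be constructed, and the characteristic of $k$ plays no role.

\end{document}
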